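\documentclass[twocolumn,english,aps]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle_m}
\newcommand{\Nc}{N_{\mathrm c}}

\begin{document}

\title{Bose-Einstein condensation of paraxial light at finite cavity loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photons in a dye-filled microcavity are expected to obey the
Bose-Einstein distribution only in the limit of vanishing loss. At
finite loss the spectrum is distorted, and spatial hole burning can
split the condensate over many modes. We show that a shaped pump beam
removes both effects exactly. Within the spatially resolved mean-field
rate equations we construct a pump profile for which every mode has its
Bose-Einstein occupation at the dye temperature, and we prove that this
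state attracts every initial state. If the ratio of loss to absorption
is the same for all modes, this holds whenever the fully excited dye
can overcome the mirror loss. For an arbitrary smooth absorption
spectrum it holds below a loss rate that does not depend on the size of
the resonator. Condensation at the ideal-gas critical number $\Nc$ thus
extends to the thermodynamic limit at a finite number of reabsorptions
per photon. A relative pump error $\delta$ changes the time-averaged
condensate number by at most $O(\delta)\Nc$, again uniformly in the
size.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Bose-Einstein condensation (BEC) was predicted for a gas in equilibrium
whose particles stay in their container \cite{Einstein}. Light fits
this picture poorly. Every mirror leaks, and a stationary photon gas
has to be replenished all the time. One may therefore ask how much of
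Einstein's scenario can survive in an optical resonator.

Klaers and coworkers observed thermalization and BEC of photons in a
dye-filled microcavity \cite{Klaers2010a,Klaers2010b,Klaers2011}. In
ref.~\cite{Klaers2011} they derived the Bose-Einstein distribution as
the steady state of rate equations for absorption and emission, and
identified a thermodynamic limit in which the photon number grows in
proportion to the radius of curvature of the mirrors. The derivation
neglects loss and pumping and treats the dye as homogeneous. In the
experiment, however, a photon was estimated to be reabsorbed only about
four times.

Later work has shown that these simplifications matter. With cavity
loss, a homogeneous dye produces a modified distribution, which for
realistic spectra reduces to the Bose-Einstein law only as the loss
vanishes \cite{Kirton2013,Kirton2015}. A recent numerical study puts
the resulting shift of the critical photon number at about 10\%
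\cite{Krauss}. The pump spot also influences the photon gas
\cite{Marelic}. Keeling and Kirton introduced spatially resolved rate
equations and found that the condensate burns a hole into the dye
excitation, which allows further modes to condense \cite{Keeling2016}.
The resulting multimode phases have been studied numerically and
through threshold formulas \cite{Hesten,Vorberg,Vlaho}. A very narrow
pump spot restores single-mode operation \cite{Hesten}, but small spots
give a photon cloud that is too cold \cite{Keeling2016}. To our
knowledge, neither an exact Bose-Einstein state at finite loss nor the
global stability of a condensed state has been established for the
spatially resolved equations.

In this paper we obtain both by shaping the pump. Tailored pump
profiles are an established means of controlling mode competition in
lasers \cite{Ge2014,Cerjan}, including profiles built from the
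hole-burning pattern itself \cite{Ge2017}. Here the target is the
complete thermal distribution together with the condensate.
Section~\ref{sec:scheme} introduces the model, and in
section~\ref{sec:pump} the pump is constructed.
Section~\ref{sec:therm} gives a general criterion for a steady state to
attract all initial states. In section~\ref{sec:bec} we apply it to the
condensate, take the thermodynamic limit and bound the effect of pump
errors. We close with the limitations of the treatment. All results are
analytical.

\section{Theoretical scheme}\label{sec:scheme}

\subsection{Statistical theory of the photon gas}

Paraxial photons of one longitudinal order behave as massive particles
in a two-dimensional harmonic trap of frequency $\Omega\propto
R^{-1/2}$, where $R$ is the radius of curvature of the mirrors
\cite{Klaers2011}. We measure positions $\vec r=(x,y)$ in oscillator
lengths and set $\epsilon=\hbar\Omega/k_{\mathrm B}T\le1$. A mode $m$
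is specified by two Hermite-Gauss indices and one of two polarizations.
Its transversal energy in units of $k_{\mathrm B}T$ is
$u_m=\epsilon(m_x+m_y)$, and its normalized intensity is
$w_m=|\psi_m|^2$. We keep all modes with $u_m\le u_{\max}$, where the
band edge $u_{\max}$ is finite but arbitrary. Mean, variance and
covariance with respect to the probability density $w_m$ are written
$\av{\cdot}$, $\Var_m$ and $\Cov_m$.

The equilibrium occupations at fugacity $0<z<1$ are
\begin{equation}
n_m^*=\frac{1}{e^{u_m}/z-1}. \label{eq:BE}
\end{equation}
Let $N$ be their sum and $N_0$ the photon number in the two ground
modes. The thermodynamic limit is $\epsilon\to0$ at fixed
$N\epsilon^2$. For $u_{\max}\to\infty$ the excited modes then saturate
at
\begin{equation}
\Nc=\frac{\pi^2}{3\epsilon^2},
\end{equation}
and $N_0/N\to1-\Nc/N$ for $N>\Nc$ \cite{Bagnato,Klaers2011}.

\subsection{Rate equation model}

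Let $\rho$ be the areal density of molecules and $f(\vec r,t)$ the
fraction of them that is excited. The equations of
refs.~\cite{Keeling2016,Hesten} for $f$ and the mean occupations $n_m$
read
\begin{subequations}\label{eq:rate}
\begin{align}
\dot n_m&=\av{j_m}-\kappa_m n_m,\\
\rho\dot f&=\rho P(1-f)-\rho\Gamma f-\sum_m w_mj_m,\\
j_m&=E_mf\,(n_m+1)-A_m(1-f)\,n_m .
\end{align}
\end{subequations}
Here $P(\vec r)\ge0$ is the bounded pump rate, $\kappa_m>0$ is the
cavity loss rate, and $\Gamma>0$ describes nonradiative decay and
emission into unconfined modes. The absorption and emission rates obey
the Kennard-Stepanov relation
\begin{equation}
E_m=A_m\,e^{-u_m}/\zeta , \label{eq:KS}
\end{equation}
where $\zeta<1$ is the Boltzmann factor of the distance between the
cavity cut-off and the zero-phonon line. All rates depend on $m$ only
through $u_m$. We abbreviate
\begin{equation}
a_m=A_m+E_m,\qquad \eta_m=\eta(u_m)=\kappa_m/A_m ,
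\end{equation}
so that $1/\eta_m$ is the number of reabsorptions per cavity lifetime.

The equations preserve $n_m\ge0$ and $0\le f\le1$. The $n_m$ grow at
most exponentially, so solutions exist for all times. Coherences
between the modes are neglected in eqs.~\eqref{eq:rate}; we return to
them in section~\ref{sec:coh}.

\section{Pump setup}\label{sec:pump}

\subsection{Balance of emission and loss}

We prescribe the occupations \eqref{eq:BE} and ask which pump sustains
them. Write the dye excitation as
\begin{equation}
f^*(\vec r)=f_z\,[1+\phi(\vec r)],\qquad f_z=\frac{\zeta z}{1+\zeta z},
\label{eq:fstar}
\end{equation}
where $f_z$ is its equilibrium value. Equations~\eqref{eq:BE} and
\eqref{eq:KS} give $E_m(n_m^*+1)=A_mn_m^*/\zeta z$, and hence
$j_m=A_mn_m^*\phi$. The photon equations are therefore stationary if
and only if
\begin{equation}
\av{\phi}=\eta_m\quad\text{for all }m. \label{eq:design}
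\end{equation}
This condition is linear and does not involve the photon number. The
molecular equation is stationary for the pump
\begin{equation}
P^*=\frac{\Gamma f^*+\phi J/\rho}{1-f^*},\qquad
J=\sum_mA_mn_m^*w_m . \label{eq:pump}
\end{equation}
The pump is admissible if $f^*$ stays away from $0$ and $1$ and
\begin{equation}
\Gamma\ge\Gamma_*=\sup_{\vec r}\frac{\max(-\phi,0)\,J}{\rho f^*},
\label{eq:Gstar}
\end{equation}
which ensures $P^*\ge0$.

If $\eta$ is constant, $\phi=\eta$ solves eq.~\eqref{eq:design} for
modes of any shape, and $\Gamma_*=0$. The pump then consists of a flat
background and an image of the light leaving the cavity. Above
criticality it has a narrow focus with the waist of the ground mode and
a halo of the size of the thermal cloud.

\subsection{Excitation profile for an arbitrary dye}\label{sec:profile}

For a real dye $\eta$ depends on energy, and eq.~\eqref{eq:design} is
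an inverse problem for the squared Hermite functions. The same problem
arises in homodyne tomography, where it is solved by pattern functions
\cite{DAriano,Leonhardt}. We use their generating function. For complex
$b$ with $\operatorname{Re}b>0$ let $q=e^{-b\epsilon}$ and
\begin{equation}
\chi_b(x)=\frac{2}{1-q}\int_0^\infty\! \mathrm dv\,
e^{-\frac{1+q}{1-q}v}\cos(2x\sqrt v). \label{eq:chi}
\end{equation}
We include $b=\infty$, meaning $q=0$. In the $k$th one-dimensional
oscillator state the mean of $\cos(2x\sqrt v)$ is $e^{-v}L_k(2v)$, with
the Laguerre polynomial $L_k$. Since
$p\int_0^\infty e^{-pv}L_k(2v)\,\mathrm dv=(1-2/p)^k$, the choice
$p=2/(1-q)$ shows that the mean of $\chi_b$ is $q^k$. Thus
\begin{equation}
\tau_b(\vec r)=\chi_b(x)\chi_b(y),\qquad \av{\tau_b}=e^{-bu_m}.
\label{eq:tau}
\end{equation}

The real part of $(1+q)/(1-q)$ is $(1-|q|^2)/|1-q|^2$. With
$h_b=2|1-q|/(1-|q|^2)$ and $1-\cos s\le s^2/2$, eq.~\eqref{eq:chi}
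gives $|\chi_b|\le h_b$ and
$|\chi_b(x)-\chi_b(0)|\le h_b^2|1-q|x^2$. Because
$|1-q|\le|b|\epsilon$, it follows that
\begin{equation}
|\tau_b|\le h_b^2,\qquad
|\tau_b(\vec r)-\tau_b(0)|\le h_b^3|b|\,\epsilon r^2 .
\label{eq:taubound}
\end{equation}
For real $b$ we have $h_b=1+\theta\le2$ with
$\theta=\tanh(b\epsilon/2)$, and Plancherel's theorem yields
$\int\chi_b^2\,\mathrm dx=h_b^2\,\pi^{3/2}/\sqrt{32\theta}$. Hence
\begin{equation}
|\tau_b|\le4,\qquad \int\tau_b^2\,\mathrm d^2r\le16/\theta
\qquad(b\text{ real}). \label{eq:tauL2}
\end{equation}

Suppose now that
\begin{equation}
\eta(u)=\eta_\infty+\int e^{-bu}\,c(\mathrm db) \label{eq:rep}
\end{equation}
with $\eta_\infty\ge0$ and a complex measure $c$. By
eq.~\eqref{eq:tau}, the profile
\begin{equation}
\phi=\eta_\infty+\operatorname{Re}\int\tau_b\,c(\mathrm db)
\label{eq:phi}
\end{equation}
solves eq.~\eqref{eq:design} exactly. It satisfies
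\begin{equation}
|\phi|\le M_0,\qquad|\phi(\vec r)-\phi(0)|\le M_1\epsilon r^2,
\label{eq:M}
\end{equation}
where $M_0=\eta_\infty+\int h_b^2\,|c|(\mathrm db)$ and
$M_1=\int h_b^3|b|\,|c|(\mathrm db)$.

The form \eqref{eq:rep} covers every smooth spectrum. Continue $\eta$
smoothly beyond the band so that it equals a constant $\eta_\infty$ at
large $u$. Then $e^u[\eta(u)-\eta_\infty]$ extends to a smooth function
of compact support on the real line. Its Fourier integral gives
eq.~\eqref{eq:rep} with a rapidly decaying density on the line
$\operatorname{Re}b=1$. On this line
$h_b\le2|b|\epsilon/(1-e^{-2\epsilon})\le3|b|$, so $M_0$ and $M_1$ are
bounded independently of $\epsilon$.

\section{Thermalization of the transversal photon state}\label{sec:therm}

\subsection{Relaxation to the steady state}\label{sec:relax}

It remains to be shown that the photon gas finds the state prepared for
it. In this section $(n_m^*,f^*)$ is any steady state with $n_m^*>0$,
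and $P^*$ is its pump. We define the local gain and the linewidth of
mode $m$ by
\begin{equation}
g_m(\vec r)=a_mf^*-A_m,\qquad \sigma_m=E_m\av{f^*}/n_m^* .
\end{equation}
Stationarity means $\av{g_m}=\kappa_m-\sigma_m$. For later use we let
the actual pump $P$ differ from $P^*$.

Put $\xi=f-f^*$, $\nu_m=n_m-n_m^*$ and $D_m=a_mn_m+E_m$. The deviation
of $j_m$ from its stationary value is $D_m\xi+g_m\nu_m$. Without any
linearization, eqs.~\eqref{eq:rate} become
\begin{subequations}\label{eq:dev}
\begin{align}
\dot\nu_m={}&D_m\av{\xi}-\sigma_m\nu_m,\\
\rho\dot\xi={}&\rho(P-P^*)(1-f^*)-\rho(P+\Gamma)\xi\nonumber\\
&-\sum_mw_m(D_m\xi+g_m\nu_m). \label{eq:devb}
\end{align}
\end{subequations}
Assume first that $\xi$ is square integrable, and consider
\begin{equation}
V=\frac\rho2\int\xi^2
+\sum_m(\kappa_m+\sigma_m)\int_{n_m^*}^{n_m}
\frac{n-n_m^*}{a_mn+E_m}\,\mathrm dn .
\end{equation}
The photon terms are of the Volterra type familiar from single-mode
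laser theory \cite{Oppo}, for which stability proofs are known
\cite{Dower}. Each is nonnegative, is quadratic near $n_m^*$ and grows
linearly at large $n_m$. The weights $\kappa_m+\sigma_m$ are chosen so
that a square can be completed. Inserting eqs.~\eqref{eq:dev} and
splitting $\av{\xi^2}$ and $\av{g_m\xi}$ into products of means and
covariances, we find
\begin{align}
\dot V={}&\rho\int(P-P^*)(1-f^*)\xi-\rho\int(P+\Gamma)\xi^2\nonumber\\
&-\sum_m\Big[\frac{(D_m\av{\xi}-\sigma_m\nu_m)^2}{D_m}
+D_m\Var_m\xi\nonumber\\
&\qquad\quad+\nu_m\Cov_m(g_m,\xi)
+\frac{\kappa_m\sigma_m\nu_m^2}{D_m}\Big]. \label{eq:identity}
\end{align}
Inside the bracket only the covariance can be negative. Suppose that,
for some $\gamma<1$,
\begin{equation}
\Var_mg_m\le4\gamma^2\kappa_m\sigma_m\quad\text{for all }m.
\label{eq:criterion}
\end{equation}
By the Cauchy-Schwarz inequality, the covariance term is then at most
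$\gamma$ times the sum of its two neighbours in modulus. With
\begin{align}
W={}&\rho\int(P+\Gamma)\xi^2\nonumber\\
&+(1-\gamma)\sum_m\Big[D_m\Var_m\xi
+\frac{\kappa_m\sigma_m\nu_m^2}{D_m}\Big],\label{eq:W}\\
\Delta^2={}&\rho\int\frac{(P-P^*)^2}{P+\Gamma},\label{eq:Delta}
\end{align}
we obtain
\begin{equation}
\dot V\le-W+\Delta\sqrt W . \label{eq:decay}
\end{equation}
The modulus of the integrand $(n-n_m^*)/(a_mn+E_m)$ is largest at the
end point $n=n_m$, so its integral is at most $\nu_m^2/D_m$. Therefore
$W\ge\lambda V$ with
\begin{equation}
\lambda=\min\Big\{2\Gamma,\;(1-\gamma)\min_m
\frac{\kappa_m\sigma_m}{\kappa_m+\sigma_m}\Big\}>0 .
\end{equation}
For $P=P^*$ this gives $V(t)\le V(0)e^{-\lambda t}$.

The initial deviation need not be square integrable, an unexcited dye
being an example, and a real pump covers only a finite area. We treat
both points together. Let $P=P^*$ inside a disc, which may be the whole
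plane, and $P=0$ outside. Let $w_{\rm out}$ be the largest weight that
any $w_m$ has outside the disc. Write $\xi=\xi_0+\xi_1$, where $\xi_0$
solves eq.~\eqref{eq:devb} without the sum over modes and
$\xi_0(0)=\xi(0)$. Then $\xi_0$ is bounded, with
$|\xi_0|\le e^{-\Gamma t}$ inside the disc, and $\xi_1$ is bounded and
square integrable. If $V$ is formed with $\xi_1$, the first term of
eq.~\eqref{eq:identity} is replaced by
\[
\sum_m\big[(\kappa_m+\sigma_m)\nu_m\av{\xi_0}-D_m\av{\xi_0\xi_1}\big].
\]
Since $n_m\le C(1+V)$, with a constant $C$ that does not depend on the
disc, we have
\begin{equation}
\dot V\le-\lambda V+C(e^{-\Gamma t}+w_{\rm out})(1+V).
\end{equation}
For $w_{\rm out}=0$, Gronwall's inequality shows that $V$ is bounded
and then that it decays exponentially. So do the $\nu_m$, and by
eq.~\eqref{eq:devb} so does $\sup|\xi|$. For a large finite disc, $V$
is eventually of order $w_{\rm out}$, which is a Gaussian tail. We have
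shown the following.

\emph{A steady state that satisfies eq.~\eqref{eq:criterion} is the
only steady state for its pump, and every solution converges to it
exponentially.}

In particular, the criterion holds with $\gamma=0$ whenever $f^*$ is
uniform.

\subsection{Coherences between the modes}\label{sec:coh}

Equations~\eqref{eq:rate} presume that the modes are spectrally
resolved. For uniform $f^*$, linear stability can be proved without
this assumption. We use the equations of ref.~\cite{Keeling2016} for
the correlation matrix $\mathbf n$, omitting the dispersive part of the
molecular response. With real mode functions and
$\mathbf f_{mm'}=\int\psi_m\psi_{m'}f$ they read
\begin{equation}
\dot{\mathbf n}=i[\boldsymbol\omega,\mathbf n]+\tfrac12\big[
\mathbf f\mathbf E(\mathbf n+1)-(1-\mathbf f)\mathbf A\mathbf n
-\boldsymbol\kappa\mathbf n+\text{h.c.}\big].
\end{equation}
Here $\boldsymbol\omega$, $\mathbf A$, $\mathbf E$ and
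$\boldsymbol\kappa$ are the diagonal matrices of frequencies and rates.
In the molecular equation, $\sum_mw_mj_m$ is replaced by the real part
of
$\sum_{mm'}\psi_m\psi_{m'}[f\mathbf E(\mathbf n+1)-(1-f)\mathbf A\mathbf n]_{mm'}$.
Products of different polarizations vanish.

A uniform $f^*$ makes $\mathbf f$ a multiple of the identity, so the
diagonal steady state remains stationary. Let $\nu_{mm'}$ be the
deviation of $\mathbf n$ and $\xi_{mm'}=\int\psi_m\psi_{m'}\xi$. For
$\kappa$, $\sigma$, $g$ and $D$, the last now taken at the steady
state, a double index denotes the arithmetic mean of the two values.
The linearized equations are
\begin{align*}
\dot\nu_{mm'}={}&(i\omega_m-i\omega_{m'}-\sigma_{mm'})\nu_{mm'}
+D_{mm'}\xi_{mm'},\\
\rho\dot\xi={}&-\Big[\rho(P^*+\Gamma)+\sum_mw_mD_m\Big]\xi\\
&-\sum_{mm'}\psi_m\psi_{m'}\,g_{mm'}\operatorname{Re}\nu_{mm'} .
\end{align*}
Set
\[
V_2=\frac\rho2\int\xi^2+\sum_{mm'}
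\frac{\kappa_{mm'}+\sigma_{mm'}}{2D_{mm'}}\,|\nu_{mm'}|^2 .
\]
The frequencies drop out of $\dot V_2$. Bessel's inequality gives
$\sum_mD_m\av{\xi^2}\ge\sum_{mm'}D_{mm'}\xi_{mm'}^2$. Using
$g=\kappa-\sigma$ and completing the square as before, we find
\[
\dot V_2\le-\rho\Gamma\int\xi^2
-\sum_{mm'}\frac{\kappa_{mm'}\sigma_{mm'}}{D_{mm'}}\,|\nu_{mm'}|^2 .
\]
Thus $V_2$ decays exponentially, for any ratio of the absorption rate
to the trap frequency.

\section{Bose-Einstein condensation}\label{sec:bec}

\subsection{Spectral and spatial photon distribution}\label{sec:main}

We now evaluate the criterion for the state given by
eqs.~\eqref{eq:BE} and \eqref{eq:fstar}. Here
\begin{align}
\Var_mg_m&=\frac{A_m^2z^2(\zeta+e^{-u_m})^2}{(1+\zeta z)^2}\,\Var_m\phi,\\
\sigma_m&=\frac{A_m(1+\eta_m)(1-ze^{-u_m})}{1+\zeta z}.\label{eq:sigma}
\end{align}
Since $1-ze^{-u_m}=1/(n_m^*+1)$, eq.~\eqref{eq:criterion} holds if
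\begin{equation}
(\zeta+e^{-u_m})^2(n_m^*+1)\Var_m\phi\le4\gamma^2\eta_m .
\label{eq:crit2}
\end{equation}

For constant $\eta$ the left side vanishes. The only requirement is
then $f^*=f_z(1+\eta)<1$. It is met for all $z<1$ if $\eta\zeta<1$,
that is, if $\kappa_0<E_0$.

\emph{If $\kappa_m/A_m$ is the same for all modes and $\kappa_0<E_0$,
then for every photon number and every resonator size the pump
\eqref{eq:pump} drives all initial states to the Bose-Einstein
distribution \eqref{eq:BE}.}

The bound on the loss is sharp. If $\kappa_0>E_0$, the ground mode
obeys $\dot n_0\le E_0-(\kappa_0-E_0)n_0$, and no pump can make its
stationary occupation macroscopic.

For a general spectrum we use the profile \eqref{eq:phi}. The
oscillator moments $\langle x^2\rangle=k+\frac12$ and
$\langle x^4\rangle=\frac32(k+\frac12)^2+\frac38$ give
$\av{r^4}\le2(m_x+m_y+1)^2$. From eq.~\eqref{eq:M} we get
\begin{equation}
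\Var_m\phi\le\min\{M_0^2,\;2M_1^2(u_m+\epsilon)^2\}.
\end{equation}
An excited mode has $u_m\ge\epsilon$ and $n_m^*+1\le1+1/u_m$. Its
variance is at most $M_0^2$, and also at most the geometric mean
$\sqrt8\,M_0M_1u_m$ of $M_0^2$ and $8M_1^2u_m^2$. Hence
$(n_m^*+1)\Var_m\phi\le M_0(M_0+3M_1)$. The ground modes have
$n_0^*=N_0/2$ and $\Var_0\phi\le2M_1^2\epsilon^2$. Their large
occupation is thus compensated by the flatness of $\phi$ across the
condensate. Equation~\eqref{eq:crit2} follows from
\begin{subequations}\label{eq:cond}
\begin{align}
(\zeta+e^{-u_m})^2M_0(M_0+3M_1)&\le4\gamma^2\eta_m\quad(u_m>0),
\label{eq:conda}\\
(1+\zeta)^2M_1^2\,\epsilon^2(N_0+2)&\le4\gamma^2\eta_0 .
\label{eq:condb}
\end{align}
\end{subequations}
If moreover $M_0<1$, then $f_z(1-M_0)\le f^*\le2\zeta/(1+\zeta)<1$.

\emph{If $M_0<1$, $\Gamma\ge\Gamma_*$ and the inequalities
\eqref{eq:cond} hold with some $\gamma<1$, then the pump given by
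eqs.~\eqref{eq:pump} and \eqref{eq:phi} is admissible and drives all
initial states to the Bose-Einstein distribution \eqref{eq:BE}.}

In both cases the spatial photon density $\sum_mn_m^*w_m$ is exactly
that of the ideal gas as well.

\subsection{Scaling with the resonator geometry}\label{sec:scaling}

Let $\epsilon\to0$ with $N/\Nc$ bounded. We keep fixed $\zeta$,
$\Gamma$ and the physical density of the dye, which in our units is
proportional to $\rho\epsilon$. The rates $A(u)$ and $\kappa(u)$ are
fixed functions between positive bounds, and $\eta(u)$ is smooth and
eventually constant, as in section~\ref{sec:profile}. The band edge may
be fixed or may grow. From now on $C$ denotes constants that are
independent of $\epsilon$ and $u_{\max}$.

We first bound $\Gamma_*$. Averaging eq.~\eqref{eq:M} over the ground
mode gives $|\phi(0)-\eta_0|\le M_1\epsilon$, and therefore
$\phi\ge\eta_0-M_1\epsilon(1+r^2)$. For small $\epsilon$, negative
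values of $\phi$ occur only where $\epsilon r^2\ge\eta_0/2M_1$.
Expanding eq.~\eqref{eq:BE} in powers of $z$ and using Mehler's
formula, we have
\[
\sum_mn_m^*w_m\le\frac2\pi\sum_{k\ge1}
\frac{z^k\,e^{-r^2\tanh(k\epsilon/2)}}{1-e^{-2k\epsilon}} .
\]
The terms with $k\epsilon\le1$ are at most
$Cz(k\epsilon)^{-1}e^{-k\epsilon r^2/3}$, and in the region of interest
they add up to at most $Cz/\epsilon$. The remaining terms add up to at
most $Cz(N_0+2)e^{-r^2/3}$, which there is exponentially small in
$1/\epsilon$. Thus $J/\rho\le Cz$ wherever $\phi<0$, and
\begin{equation}
\Gamma_*\le C\,\frac{M_0}{1-M_0}. \label{eq:Gbound}
\end{equation}

Now multiply all cavity loss rates by a factor $\alpha$. This
multiplies $\eta$, $\phi$, $M_0$ and $M_1$ by $\alpha$ and leaves the
constant in eq.~\eqref{eq:Gbound} unchanged. The left sides of
eqs.~\eqref{eq:cond} scale as $\alpha^2$ and the right sides as
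$\alpha$, while $\epsilon^2N_0$ is bounded. All conditions are
therefore met below a positive value of $\alpha$ that does not depend
on $\epsilon$.

\emph{For every such dye, every $\Gamma>0$ and every bound on $N/\Nc$,
there is a nonzero level of cavity loss below which the Bose-Einstein
distribution is the global attractor under the pump \eqref{eq:pump} in
all sufficiently large resonators.}

In particular, for $u_{\max}\to\infty$ the excited modes saturate at
$\Nc$ and the condensate fraction tends to $1-\Nc/N$, with no
correction from the loss. The thermodynamic limit of
ref.~\cite{Klaers2011} can be taken without increasing the number of
reabsorptions.

\subsection{Reabsorption cycles}

To see how many reabsorptions are needed, take constant $\kappa_m$ and
$E_m$, so that $\eta=\eta_0e^{-u}$. Let the band extend at most to
$u_{\max}=2\ln(1/\zeta)$, the mirror image of the cut-off in the
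zero-phonon line. Then $\phi=\eta_0\tau_1$, $M_0=h_1^2\eta_0$ and
$M_1=h_1^3\eta_0$, with $1\le h_1\le1+\epsilon/2$. The convex function
$(\zeta+e^{-u})^2e^u$ is at most $(1+\zeta)^2$ on the band. The
inequalities \eqref{eq:cond} thus hold with some $\gamma<1$ if
\[
(1+\zeta)^2h_1^6\,\eta_0\,\max\{1,\;\epsilon^2(N_0+2)/4\}<1 .
\]
For $\epsilon\le0.01$ and $\zeta\le0.02$ we have
$(1+\zeta)^2h_1^6<1.08$, and it suffices that
\begin{equation}
\eta_0\le0.9,\qquad N_0\le1.1\,\Nc/\eta_0 .
\end{equation}
Provided that $\Gamma\ge\Gamma_*$, little more than one reabsorption
per cavity lifetime is enough for a condensate as large as the thermal
cloud. The reabsorption time of 21\,ps quoted in
ref.~\cite{Klaers2011} and the loss rate $3.5\times10^9\,$s$^{-1}$ used
in ref.~\cite{Krauss} suggest $\eta_0\approx0.1$. This would allow
$N_0\approx11\Nc$.

The condition $\Gamma\ge\Gamma_*$ expresses that a pump cannot remove
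excitations. Let
$\Gamma_{\rm cav}=\sum_mE_m(n_m^*+1)w_m/\rho=J/\rho\zeta z$ be the rate
at which a molecule emits into the cavity. It suffices that
$\Gamma/\Gamma_{\rm cav}\ge(1+\zeta)M_0/(1-M_0)$ wherever $\phi<0$. For
$\eta_0=0.1$ the right side is below $0.12$. As a rough comparison, the
four reabsorptions estimated in ref.~\cite{Klaers2011} correspond to an
average ratio of about $1/4$.

\subsection{Condensation with an imperfect pump}

The level spacing vanishes in the thermodynamic limit, and one might
suspect that the pump has to be adjusted ever more precisely. This is
not the case. Take the limit of section~\ref{sec:scaling} for either of
the two states of section~\ref{sec:main}, with fixed $\gamma<1$. Let
the actual pump, which may depend on time, satisfy
\begin{equation}
0\le P\le2P^*,\qquad\Delta^2\le\delta^2\kappa_0\Nc,\qquad\delta\le1 ,
\label{eq:error}
\end{equation}
with $\Delta$ from eq.~\eqref{eq:Delta}. By eq.~\eqref{eq:pump},
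$\rho(P+\Gamma)\le C(\rho+J)$, and $\int J\le C\Nc$. A small relative
error $\delta'$ of the pump on any fixed multiple of the area
$1/\epsilon$ of the thermal cloud therefore corresponds to
$\delta\le C\delta'$.

Equation~\eqref{eq:decay} gives $2\dot V\le-W+\Delta^2$. Since
$W\ge\lambda V$, the function $V$ stays bounded. Let a bar denote the
average over $[0,t]$ in the limit $t\to\infty$, along any sequence for
which the averages converge. Then
\begin{equation}
\overline W\le C\delta^2\Nc . \label{eq:Wbar}
\end{equation}
If $\xi(0)$ is not square integrable, its freely decaying part is split
off as in section~\ref{sec:relax}. This only adds terms that vanish
exponentially in time.

Put $X=\sum_m\overline{D_m}$. Equation~\eqref{eq:sigma} shows that
$\sigma_m\ge(1-e^{-u_m})/C$. The last term of $W$ and the
Cauchy-Schwarz inequality yield
\begin{equation}
\sum_m\sqrt{1-e^{-u_m}}\;\overline{|\nu_m|}\le C\delta\sqrt{\Nc X}.
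\label{eq:high}
\end{equation}
This controls the thermal cloud but not the lowest modes. For these we
use the functions $\tau=\tau_b$ a second time, now as test functions,
with real $b\ge1$. From eqs.~\eqref{eq:dev},
\begin{align}
\sum_m\kappa_m\av{\tau}\nu_m
={}&-\frac{\mathrm d}{\mathrm dt}\Big[\rho\int\tau\xi
+\sum_m\av{\tau}\nu_m\Big]\nonumber\\
&+\rho\int\tau\,(P-P^*)(1-f^*)\nonumber\\
&-\rho\int\tau\,(P+\Gamma)\xi\nonumber\\
&-\sum_mD_m\Cov_m(\tau,\xi)\nonumber\\
&-\sum_m\nu_m\Cov_m(\tau,g_m). \label{eq:test}
\end{align}
The time derivative averages to zero. Equation~\eqref{eq:tauL2} gives
$\rho\int(P+\Gamma)\tau^2\le C\Nc$, so the next two terms are at most
$C\sqrt{\Nc}\,(\Delta+\sqrt W)$ in modulus. By $|\tau|\le4$ and
eq.~\eqref{eq:criterion}, the two sums are at most
$C(W\sum_mD_m)^{1/2}$. With eqs.~\eqref{eq:tau} and \eqref{eq:Wbar} we
obtain
\begin{equation}
\Big|\sum_m\kappa_me^{-bu_m}\overline{\nu_m}\Big|
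\le C\delta\big(\Nc+\sqrt{\Nc X}\big). \label{eq:low}
\end{equation}

Adding eq.~\eqref{eq:low} for $b=1$ and eq.~\eqref{eq:high} shows that
$|\sum_m\kappa_m\overline{\nu_m}|$ obeys the same bound. On the other
hand $\sum_mE_m\le C\Nc$, so that
$X\le C(\Nc+\sum_m\kappa_m\overline{n_m})$. Together these give
$X\le C(\Nc+\sqrt{\Nc X})$, and hence $X\le C\Nc$. The right sides of
eqs.~\eqref{eq:high} and \eqref{eq:low} are therefore at most
$C\delta\Nc$. The choice $b=\infty$ isolates the ground modes, so this
bounds the change of $N_0$.

Finally, split the excited modes at an energy $u'\le1$. By
eq.~\eqref{eq:high}, those with $u_m\ge u'$ contribute at most
$C\delta\Nc/\sqrt{u'}$ to $\sum\kappa_m|\overline{\nu_m}|$. For those
with $0<u_m<u'$ we use
$|\overline{\nu_m}|\le\overline{\nu_m}+2n_m^*$. Their sum of
$\kappa_m\overline{\nu_m}$ equals the total minus the ground and upper
contributions, and so is at most $C\delta\Nc/\sqrt{u'}$. Their sum of
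$n_m^*$ is at most $4u'/\epsilon^2$, because $n_m^*\le1/u_m$. Taking
$u'=\delta^{2/3}$ completes the estimate.

\emph{For every pump obeying eq.~\eqref{eq:error} and every initial
state,}
\begin{subequations}
\begin{align}
\Big|\sum_{u_m=0}\overline{n_m}-N_0\Big|&\le C\,\delta\,\Nc,\\
\sum_{u_m>0}|\overline{n_m}-n_m^*|&\le C\,\delta^{2/3}\Nc ,
\end{align}
\end{subequations}
\emph{with a constant $C$ that does not depend on the size of the
resonator.}

These bounds hold whether or not the perturbed system settles into a
steady state. An imperfect pump may bring further modes above
threshold, but they can take only a small share of the photons.

\section{Conclusions}

We have shown that the Bose-Einstein distribution of photons in a dye
microcavity, including a macroscopically occupied ground mode, is
compatible with finite loss and with a spatially resolved dye. For the
pump \eqref{eq:pump} it is an exact steady state, and under explicit
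conditions it attracts every initial state. Neither the number of
reabsorptions nor the relative accuracy of the pump has to grow with
the size of the resonator. The state still carries a flux of
excitations from the pump to the mirrors, so it is not a state of
thermodynamic equilibrium. It is the occupations that coincide with
those of the ideal gas.

The results concern mean occupations. Number fluctuations, triplet
states and the thermo-optical self-interaction are not included. Global
convergence is proved for resolved modes. With coherences between the
modes we have obtained only linear stability, for a uniform excitation
profile and without the dispersive response of the dye. For an
energy-dependent $\eta$, the conditions \eqref{eq:cond} are sufficient
and presumably not optimal.

The pump could be formed with a spatial light modulator from measured
absorption and loss spectra. A direct test would be to switch between a
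Gaussian spot and the profile \eqref{eq:pump} at fixed dye
concentration, and to look for the disappearance of the additional
condensed modes and of the shift in the critical photon number. Since
the criterion \eqref{eq:criterion} applies to any steady state, it may
also serve to design stable nonthermal photon distributions.

\end{document}
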